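\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{\bf H\"older and quasiconformal maps on Goursat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goursat manifolds include the real model filiform groups and all Engel manifolds, and they may have complicated singularities. We prove that a homeomorphism between Goursat manifolds which is H\"older of exponent greater than $3/4$ for the Carnot metrics is locally the prolongation of a differentiable contact transformation. The same holds for quasiconformal maps. It follows that the quasiconformal, biLipschitz and smooth classifications of Goursat germs coincide, that quasiconformal maps are locally biLipschitz even at singular points, and that quasiconformally equivalent closed Goursat manifolds are diffeomorphic.
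\end{abstract}

{\small {\bf Mathematics Subject Classification (2020).} 53C17, 30L10, 58A30, 22E25.}

\section{Introduction}

The subject of this paper is the rigidity of homeomorphisms between Goursat manifolds with their Carnot metrics. These spaces need not be locally homogeneous, or even equiregular. The maps are only assumed to be H\"older continuous, so Pansu's differentiability theorem \cite{P} does not apply to them. We show that the metric nevertheless remembers the smooth geometry.

A rank two distribution $D$ on a smooth manifold $M$ of dimension $n\ge4$ is a \emph{Goursat distribution} if the sequence $D_1=D$, $D_{i+1}=D_i+[D_i,D_i]$ consists of subbundles of ranks $2,3,\dots,n$. We then call $(M,D)$ a \emph{Goursat manifold}. A smooth inner product on $D$ defines a Carnot metric $d$, whose local biLipschitz class depends only on $D$. Near a generic point, $(M,D)$ is isomorphic to the real model filiform group of dimension $n$. The other points are called singular. Their smooth classification is intricate: it has continuous moduli in high dimensions, and it is tied to the classification of singular Legendrian curves \cite{MZ1}, \cite{MZ2}, \cite{CKS}.

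All Goursat germs occur in one tower of manifolds. Let $P^0=H$ be the first Heisenberg group, with its contact distribution $D^0$. Let $\pi:P^{k+1}\to P^k$ be the circle bundle of lines in $D^k$, and set $D^{k+1}_\ell=d\pi^{-1}(\ell)$ for $\ell\in P^{k+1}$. Write $\Pi:P^k\to H$ for the projection. A smooth local contactomorphism $h$ of $H$ induces a local isomorphism $h^{(k)}$ of $(P^k,D^k)$, called its \emph{prolongation}. By \cite[Theorem 1]{MZ1} and Darboux's theorem, every Goursat germ of dimension $k+3$ is isomorphic to the germ of $(P^k,D^k)$ at some point.

Below, $\Gamma^{k+\alpha}$ is the class of functions on $H$ whose horizontal derivatives of order $k$ are locally $\alpha$-H\"older, and $|\cdot|$ is the Euclidean norm in coordinates.

\begin{theorem}\label{main}
Let $k\ge1$ and $3/4<\alpha<1$. Let $f$ be a homeomorphism between open subsets of $P^k$ which is locally $\alpha$-H\"older, or quasiconformal, for the Carnot metric. Then every point of its domain has a neighborhood $V$ with the following properties.

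\noindent{\rm(1)} There is a homeomorphism $g:\Pi(V)\to\Pi(f(V))$ of class $\Gamma^{k+\alpha}$ with $\Pi\circ f=g\circ\Pi$ on $V$.

\noindent{\rm(2)} For each $p\in\Pi(V)$ there is a real analytic contactomorphism $h_p$, defined near $p$, such that $|g(q)-h_p(q)|=O(d(p,q)^{k+\alpha})$ and
$$f=h_p^{(k)}\quad\text{on } V\cap\Pi^{-1}(p).$$
\end{theorem}

In the H\"older case nothing is assumed about the modulus of continuity of $f^{-1}$. The first consequence is that every smooth invariant of a Goursat singularity, including each modulus, is an invariant of the metric.

\begin{theorem}\label{germs}
For two germs of Goursat manifolds the following are equivalent:

\noindent{\rm(1)} they are smoothly isomorphic;

\noindent{\rm(2)} they are biLipschitz equivalent;

\noindent{\rm(3)} they are quasiconformally equivalent;

\noindent{\rm(4)} some germ of homeomorphism from the first to the second is H\"older of exponent greater than $3/4$.
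\end{theorem}

\begin{theorem}\label{bilip}
Every quasiconformal map between Goursat manifolds is locally biLipschitz.
\end{theorem}

The metric also determines the global smooth structure.

\begin{theorem}\label{smooth}
Let $f:M\to M'$ be a homeomorphism between closed Goursat manifolds which is quasiconformal, or H\"older of exponent greater than $3/4$. Then $f$ is a uniform limit of diffeomorphisms. In particular, $M$ and $M'$ are diffeomorphic.
\end{theorem}

The Riemannian analogue is false, since homeomorphic closed Riemannian manifolds of dimension at least five are biLipschitz equivalent \cite{S}. In dimension four the theorem concerns Engel structures, which exist on all closed parallelizable $4$-manifolds \cite{V}.

Finally we treat the groups themselves. The model filiform group of step $m+1$ is the space $J^m$ of $m$-jets of functions on the line, with coordinates $(x,u_0,\dots,u_m)$.

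\begin{theorem}\label{global}
Let $m\ge2$ and $3/4<\alpha\le1$. A homeomorphism $f:J^m\to J^m$ satisfies $d(f(w),f(w'))\le C\,d(w,w')^\alpha$ for some $C$ and all $w,w'$ with $d(w,w')\le1$ if and only if
$$f\big(x,(u_j)_j\big)=\Big(\lambda x+\mu,\ \big(\lambda^{-j}(Au_j+B^{(j)}(x))\big)_j\Big),$$
where $\lambda\ne0$, $A\neq0$ and $\mu$ are constants, $B\in C^m(\R)$, and $B^{(m)}$ is uniformly $\alpha$-H\"older on unit intervals.
\end{theorem}

For smooth maps, Theorem \ref{main} is B\"acklund's theorem \cite{B} at regular points, and is contained in the work of Montgomery and Zhitomirskii \cite{MZ1}, \cite{MZ2} at singular ones. The global quasiconformal maps of $J^m$ were found by Warhurst \cite{W1} in the smooth case and by Xie \cite{X} in general. They are the maps of Theorem \ref{global} with $\alpha=1$. The local biLipschitz property on open subsets of $J^m$ is indicated in \cite{X}. Kleiner, M\"uller and Xie \cite{KMX} proved it for all nonrigid Carnot groups other than the Euclidean and Heisenberg groups. We use their result to reduce the quasiconformal case to the H\"older case. The proofs in \cite{X} and \cite{KMX} start from the Pansu differential.

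The study of H\"older maps into Carnot spaces was initiated by Gromov \cite{G}, and has concentrated on Euclidean domains; see \cite{BKP}, \cite{HMS}, \cite{WY}. Our first step was suggested by Z\"ust's theorem \cite{Z} that sufficiently regular H\"older surfaces in the Heisenberg group factor through trees.

We do not know whether $3/4$ is optimal. It cannot be replaced by a number less than $1/2$. Indeed, the map of $J^m$ that adds $1$ to $u_m$ and fixes the other coordinates is $1/2$-H\"older at small scales, by (\ref{dist}) below. It covers the identity of $H$ but is not the identity.

Section \ref{prelim} fixes notation and recalls the facts we need. In Section \ref{descent} we show that $f$ preserves all the fibrations of the tower. In Section \ref{regularity} we study the induced map of $H$ and prove Theorem \ref{main}. The other theorems are proved in Section \ref{conseq}.

\section{Preliminaries}\label{prelim}

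This section covers jet spaces, the singular set of the tower, H\"older functions and quasiconformal maps.

\subsection{Jet spaces}

The horizontal distribution of $J^m=\R^{m+2}$ is spanned by the left invariant vector fields
$$X=\partial_x+\sum_{j<m}u_{j+1}\partial_{u_j},\qquad Y=\partial_{u_m};$$
see \cite{W2}. Integral curves of a left invariant field $W$ are called \emph{$W$-lines}, and their subarcs \emph{$W$-segments}. The dilations $\delta_r$ give weight $1$ to $x$ and weight $m+1-j$ to $u_j$. Degrees of polynomials on $J^m$ refer to these weights. Up to a bounded factor, the Carnot distance from $(x,u)$ to $(x',u')$ is
\begin{equation}\label{dist}
|x'-x|+\sum_{j=0}^m\Big|u_j'-\sum_{i=0}^{m-j}u_{j+i}\frac{(x'-x)^i}{i!}\Big|^{1/(m+1-j)} .
\end{equation}
We identify $H$ with $J^1$. On $H$ we set $Z=[Y,X]=\partial_{u_0}$, and we identify $aX+bY$ with $(a,b)\in\R^2$.

\subsection{Regular and singular points}\label{regsing}

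For $k\ge2$, let $E^k\subset P^k$ be the set of lines tangent to the fibers of $P^{k-1}\to P^{k-2}$. It meets each fiber of $\pi$ exactly once. The singular sets are
$$\Sigma^0=\Sigma^1=\emptyset,\qquad \Sigma^k=E^k\cup\pi^{-1}(\Sigma^{k-1}).$$
The set $\Sigma^k$ is closed, and is nowhere dense in each fiber of $\Pi$.

An immersed horizontal curve in $P^j$ lifts to $P^{j+1}$ by taking its tangent lines. The points outside $\Sigma^k$, called \emph{regular}, are the points on the $k$-th lifts of immersed horizontal curves in $H$. Those coming from curves with $dx\ne0$ form an open set isomorphic to $J^{k+1}$, on which $\pi$ is the truncation of jets. Every regular point can be moved to $0\in J^{k+1}$ by the prolongation of a polynomial contactomorphism. To see this, apply a graded automorphism of $H$, translate in $x$, and subtract the jet of a polynomial.

\begin{definition}
Fix $\alpha\in(3/4,1)$. A homeomorphism $f:U\to U'$ between open subsets of $P^k$ is \emph{admissible} if it is locally $\alpha$-H\"older on the dense open set
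$$\Omega_f=U\setminus\big(\Sigma^k\cup f^{-1}(\Sigma^k)\big).$$
\end{definition}

We prove Theorem \ref{main} for all admissible maps.

\subsection{H\"older functions}\label{young}

By a \emph{word} we mean a composition of the operators $X$ and $Y$ on $H$. Let $\gamma=n+\beta$, with $n\ge0$ an integer and $0<\beta<1$. A function is of class $\Gamma^\gamma$ if its derivatives by words of length at most $n$ are continuous, and those of length $n$ are locally $\beta$-H\"older for $d$. This class is stable under products, under postcomposition with smooth functions, and under precomposition with smooth contactomorphisms. Its members are $C^\gamma$ along smooth horizontal curves. At each point they have a Taylor polynomial of degree at most $n$, with remainder $O(d^\gamma)$; see \cite[Chapters 1 and 5]{FS}.

We also use Young's integral \cite{Y}. Let $a$ and $b$ be functions on an interval, H\"older of exponents $\alpha$ and $\sigma$, with $\alpha+\sigma>1$. Then there is a function $I$ such that
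\begin{equation}\label{YL}
|I(t')-I(t)-a(t)(b(t')-b(t))|\le C|t'-t|^{\alpha+\sigma},
\end{equation}
where $C$ depends only on the exponents and the H\"older constants. Up to an additive constant, $I$ is the only function for which the left side is uniformly $o(|t'-t|)$. We write $dI=a\,db$. If $b$ is $C^1$, then $I'=ab'$.

\subsection{Quasiconformal maps}

For a homeomorphism $f$ put
$$L(w,r)=\sup_{d(w,w')\le r}d(f(w),f(w')),\qquad l(w,r)=\inf_{d(w,w')\ge r}d(f(w),f(w')).$$
We call $f$ \emph{quasiconformal} if there is a constant $K$ with $\limsup_{r\to0}L(w,r)/l(w,r)\le K$ for all $w$.

\begin{lemma}\label{qcadm}
For $k\ge1$, a quasiconformal map between open subsets of $P^k$ is admissible.
\end{lemma}

\begin{proof}
The sets $\Omega_f$ and $f(\Omega_f)$ are locally biLipschitz to $J^{k+1}$. Hence $f$ is locally quasisymmetric on $\Omega_f$, by \cite[Theorem 9.8]{HKST}. Theorem 3.1 of \cite{KMX} states that a quasisymmetric homeomorphism between open subsets of a nonrigid Carnot group, other than a Euclidean or real Heisenberg group, is locally biLipschitz. The group $J^{k+1}$ is such a group.
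\end{proof}

\section{H\"older maps preserve the tower}\label{descent}

Here we show that an admissible map descends, one level at a time, to a map of $H$.

\subsection{Vertical lines}

Let $f=(\xi,v_0,\dots,v_m)$ be an $\alpha$-H\"older map from a bounded open subset of $J^m$ to $J^m$. By (\ref{dist}), the function $\xi$ is $\alpha$-H\"older and
\begin{equation}\label{taylor}
\Big|v_j(w')-\sum_{i=0}^{m-j}v_{j+i}(w)\frac{(\xi(w')-\xi(w))^i}{i!}\Big|\le C\,d(w,w')^{(m+1-j)\alpha}.
\end{equation}
In particular all the $v_j$ are $\alpha$-H\"older. Since $2\alpha>1$, along every smooth horizontal curve we have
\begin{equation}\label{contact}
dv_j=v_{j+1}\,d\xi\qquad(j<m).
\end{equation}

The next lemma is the only place where the inequality $\alpha>3/4$ is needed.

\begin{lemma}\label{vertical}
If $m\ge2$ and $f$ is injective, then $f$ maps $Y$-segments into $Y$-lines.
\end{lemma}

\begin{proof}
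By (\ref{contact}) it suffices to show that $\xi$ is constant on $Y$-segments. Suppose it is not. Then, with a suitable choice of sign, there are a rectangle
$$R=\{w\pm t\,\partial_{u_m}+s\,\partial_{u_{m-1}}:\ 0\le t\le T,\ 0\le s\le\varepsilon\}$$
and numbers $c_-<c_+$ such that $\xi<c_-$ on the side $t=0$ and $\xi>c_+$ on the side $t=T$. We use $(t,s)$ as coordinates. On $R$ the metric is comparable to $|t-t'|+|s-s'|^{1/2}$.

Fix $j\le m-2$. For small $r$, cover $R$ by $O(r^{-3})$ sets of diameter at most $r$. By (\ref{taylor}), the map $(\xi,v_j)$ sends each of them into the vertical $Cr^{3\alpha}$-neighborhood of a graph over an interval of length $Cr^\alpha$. So $(\xi,v_j)(R)$ has area $O(r^{4\alpha-3})$, and is therefore a null set. By Fubini's theorem there is a set $S\subset(c_-,c_+)$ of full measure such that $v_j(R\cap\{\xi=c\})$ is null for all $c\in S$ and $j\le m-2$.

The level set $R\cap\{\xi=c\}$ separates the side $t=0$ from the side $t=T$. Hence it contains a continuum $K_c$ joining a point $(a(c),0)$ to a point $(b(c),\varepsilon)$. For $c\in S$ the functions $\xi,v_0,\dots,v_{m-2}$ are constant on $K_c$. So they take the same values at these two points. Since the $K_c$ are disjoint, $a(c)<a(c')$ holds exactly when $b(c)<b(c')$. Thus
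$$|a(c)-a(c')|+|b(c)-b(c')|=|(a+b)(c)-(a+b)(c')|.$$

Divide $[0,2T]$ into $n$ equal intervals. One of them contains $(a+b)(c)$ for a set of $c\in S$ of outer measure at least $(c_+-c_-)/n$. In this set choose $c_0,c_1,c_2$ at mutual distances at least $(c_+-c_-)/(5n)$. The three points $(a(c_i),0)$ lie within $O(1/n)$ of each other, and so do the three points $(b(c_i),\varepsilon)$.

Let $A_n$ be the difference between the values of $v_{m-1}$ at $(a(c_0),0)$ and at $(b(c_0),\varepsilon)$. Define $B_n$ in the same way from $v_m$. Apply (\ref{taylor}) with $j=m-2$ on each of the sides $s=0$ and $s=\varepsilon$, and subtract. This gives
$$\big|A_n(c_i-c_0)+\tfrac12B_n(c_i-c_0)^2\big|\le Cn^{-3\alpha},\qquad i=1,2.$$
Divide by $|c_i-c_0|$ and compare the two inequalities. We get $|B_n|\le Cn^{2-3\alpha}$, and then $|A_n|\le Cn^{2-3\alpha}$. Both tend to $0$. Hence the compact sets $f(\{s=0\})$ and $f(\{s=\varepsilon\})$ are at distance zero. This contradicts injectivity.
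\end{proof}

\subsection{Passing through the singular set}

We do not yet know that $f$ preserves $\Sigma^k$, so extending Lemma \ref{vertical} to all points takes a short topological argument.

\begin{proposition}\label{step}
Let $k\ge1$ and let $f$ be admissible on an open subset of $P^k$. Every point of its domain has a neighborhood $V$ on which $\pi\circ f=f'\circ\pi$ for an admissible map $f':\pi(V)\to\pi(f(V))$.
\end{proposition}

\begin{proof}
In local trivializations of $\pi$, choose a neighborhood $B\times I$ of the given point $(b_0,t_0)$ with $f(B\times I)\subset B'\times I'$. Here $B,B'\subset P^{k-1}$, and $I,I'$ are open intervals.

We first show that $\pi\circ f$ is constant on each $\{b\}\times I$. For every interval $J\subset I$, the set of $b$ with $\{b\}\times J$ disjoint from $\Omega_f$ is closed and nowhere dense. By Baire's theorem, there is a dense set of $b$ for which
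$$S=\{t\in I:(b,t)\notin\Omega_f\}$$
is nowhere dense. By continuity it suffices to treat such a $b$. It is necessarily regular.

Put $\gamma(t)=f(b,t)$. By Lemma \ref{vertical}, $\pi\circ\gamma$ is constant on each component of $I\setminus S$. Let $b'$ be its value on one component; it is a regular point. Let $J$ be the largest interval containing that component on which $\pi\circ\gamma=b'$. Suppose $J\ne I$, and say its right endpoint $t_1$ lies in $I$. For small $\varepsilon$ and $t\in(t_1,t_1+\varepsilon)$, both $(b,t)$ and $\pi(\gamma(t))$ are regular. So such a $t$ lies in $S$ only if $\gamma(t)\in E^k$.

If there were two such $t$, some component of $I\setminus S$ would have both endpoints mapped into $E^k$. Their images would lie in one fiber, and so would coincide. This is impossible. Hence, after decreasing $\varepsilon$, the interval $(t_1,t_1+\varepsilon)$ misses $S$. Then $\pi\circ\gamma=b'$ on it, contrary to the choice of $J$. So $J=I$.

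We may now write $f(b,t)=(f'(b),\varphi(b,t))$. The function $\varphi(b_0,\cdot)$ is strictly monotone. After shrinking $B$, each interval $\varphi(b,I)$ therefore contains $\varphi(b_0,t_0)$. It follows that $f'$ is injective. It is open by invariance of domain.

It remains to show that $f'$ is H\"older near any $b\in\Omega_{f'}$. All but at most two points of $\{b\}\times I$ lie in $\Omega_f$. Choose two distinct ones, $(b,\tau_1)$ and $(b,\tau_2)$. The sections $B\times\{\tau_i\}$ are line fields in $D^{k-1}$, spanned near $b$ by a smooth frame $W_1,W_2$. An integral curve of $W_i$ lifts to a horizontal curve of bounded speed in $B\times\{\tau_i\}$. Since $\pi$ is locally Lipschitz, $f'$ is uniformly $\alpha$-H\"older along these integral curves. Near the regular point $b$, two points at distance $r$ can be joined by a bounded number of integral arcs of $W_1$ and $W_2$ of total length $O(r)$. This is the ball--box theorem; see \cite{Be}. The proposition follows.
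\end{proof}

\section{Regularity of the base map}\label{regularity}

Let $f$ be admissible on an open subset of $P^k$, $k\ge1$. Applying Proposition \ref{step} $k$ times, we find a neighborhood $V$ of any given point on which $f$ descends to admissible maps at all lower levels. Let $g$ be the map at level $0$. It is locally $\alpha$-H\"older. In this section we prove that $g$ is of class $\Gamma^{k+\alpha}$ and has invertible horizontal derivative.

\subsection{Three families of lines}

Fix pairwise independent left invariant horizontal fields $V_1,V_2,V_3$ on $H$. We show that a map $H\to\R^2$ is regular as soon as a different component of it is regular along each $V_i$. A related statement for a single function is due to Krantz \cite{Kr}.

\begin{lemma}\label{algebra}
Let $N\ge1$. For all large $n$, every word $D$ of length $n$, and $j=1,2,3$, there are left invariant operators $D_1,D_2,D_3$ such that
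$$D\varphi_j=\sum_{i=1}^3D_iV_i^N\varphi_i$$
for all distributions with $\varphi_1+\varphi_2+\varphi_3=0$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the graded left module over the enveloping algebra of $H$ with generators $e_1,e_2,e_3$ and relations $e_1+e_2+e_3=0$ and $V_i^Ne_i=0$. It suffices to show that $\mathcal M$ is finite dimensional.

The quotient $\mathcal M/Z\mathcal M$ is a module over the polynomial ring $\R[X,Y]$. At a nonzero point of $\C^2$ at least two of the linear forms $V_i$ are nonzero. So this module is supported at the origin, and has finite dimension. As $\mathcal M$ is graded, it is finitely generated over $\R[Z]$.

The central element $Z$ acts on the finite dimensional $\R(Z)$-vector space $\mathcal M\otimes_{\R[Z]}\R(Z)$ as a nonzero scalar. It also has trace zero, because $Z=[Y,X]$. So this space is zero. Thus $\mathcal M$ is a finitely generated torsion module over $\R[Z]$, and is finite dimensional.
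\end{proof}

\begin{lemma}\label{web}
Let $N,K\ge1$, and let $\gamma>0$ be a non-integer. Let $G=(G_1,G_2):B(p_0,10)\to\R^2$ be continuous with $|G|\le A$. Suppose that for each $p\in B(p_0,9)$ there are $c_1,c_2,c_3\in[-K,K]$, at mutual distances at least $1/K$, with the following property. For $0<\rho\le1$, on every $V_i$-segment in $B(p,\rho)$, the function $G_2-c_iG_1$ is within $A\rho^\gamma$ of a polynomial of degree less than $N$ in the parameter of the segment.

Then the $\Gamma^\gamma$ norm of $G$ on $B(p_0,1)$ is at most $CA$, where $C$ depends only on $N,K,\gamma$ and the $V_i$.
\end{lemma}

\begin{proof}
Take $n$ as in Lemma \ref{algebra}, and a coordinate box $Q\subset B(0,1/3)$ centered at $0$. For $\psi\in C_c^\infty(Q)$ put
$$T^\psi_\rho G(p)=\int G(p\,\delta_\rho q)\,\psi(q)\,dq .$$
We claim that if $\psi$ is orthogonal to all polynomials of degree less than $n$, then
\begin{equation}\label{LP}
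|T^\psi_\rho G(p)|\le C_\psi A\rho^\gamma\qquad(p\in B(p_0,9),\ 0<\rho\le1).
\end{equation}

Integrating in one variable at a time, write $\psi=\sum\partial^I\psi_I$, with $\psi_I\in C_c^\infty(Q)$ and multi-indices $I$ of weight at least $n$. By homogeneity, $\partial^I$ is a sum of operators of the form ``multiply by a polynomial, then apply a word of length at least $n$''. Hence $\psi=\sum D\psi_D$, where $D$ runs over the words of length $n$ and $\psi_D\in C_c^\infty(Q)$.

With indices taken mod $3$, set
$$\varphi_i(q)=(c_{i+1}-c_{i+2})(G_2-c_iG_1)(p\,\delta_\rho q).$$
These functions sum to zero, and the components of $G(p\,\delta_\rho q)$ are linear combinations of them with bounded coefficients. By Lemma \ref{algebra} and integration by parts, $T^\psi_\rho G(p)$ is a bounded combination of integrals $\int\varphi_i\,V_i^N\chi$, with fixed $\chi\in C_c^\infty(Q)$. Integrate first along the $V_i$-lines. Each meets $Q$ inside a segment contained in $B(0,1)$, and on it $V_i^N\chi$ is orthogonal to the polynomials of degree less than $N$. This proves (\ref{LP}).

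Now choose $\psi$ with $\int\psi P=P(0)$ for all polynomials $P$ of degree less than $n$. Then
$$G=T_1^\psi G+\sum_{\rho=1,\frac12,\frac14,\dots}b_\rho,\qquad b_\rho=T^\psi_{\rho/2}G-T^\psi_\rho G=T^\eta_\rho G,$$
where $\eta=2^4\,\psi\circ\delta_2-\psi$ is orthogonal to these polynomials. If $D$ is a word of length $l$, then $Db_\rho=\rho^{-l}T_\rho^{\tilde D\eta}G$ for a right invariant operator $\tilde D$. The function $\tilde D\eta$ is again orthogonal to these polynomials. So (\ref{LP}) gives $|Db_\rho|\le C_DA\rho^{\gamma-l}$.

The series can therefore be differentiated $\lfloor\gamma\rfloor$ times. For $l=\lfloor\gamma\rfloor$ and $\beta=\gamma-l$ we obtain
$$\sum_\rho|Db_\rho(p)-Db_\rho(p')|\le CA\sum_\rho\min\{\rho^\beta,\ d(p,p')\rho^{\beta-1}\}\le CA\,d(p,p')^\beta .$$
The term $T_1^\psi G$ is smooth, with derivatives bounded by multiples of $A$.
\end{proof}

\subsection{Higher differentiability}\label{higher}

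Fix $p\in\Pi(V)$. The map $f$ sends $V\cap\Pi^{-1}(p)$ injectively into the fiber $\Pi^{-1}(g(p))$. By invariance of domain this restriction is open. Hence
\begin{equation}\label{dense}
\Omega_f\text{ is dense in }V\cap\Pi^{-1}(p).
\end{equation}
Choose $w\in V\cap\Omega_f$ over $p$, and put $m=k+1$. By Subsection \ref{regsing}, we may compose $f$ on both sides with prolonged contactomorphisms so that $w=f(w)=0\in J^m$. Then $p=0$. The properties of $g$ that we wish to prove are not affected.

Write $f=(\xi,v_0,\dots,v_m)$ near $0$. The first three components are functions on $H$. Thus $g=(\xi,v_0,v_1)$, and we set $G=(\xi,v_1)$. Take three distinct small numbers $s_i$, and define
$$V_i=X+s_iY,\qquad \sigma_i(q)=(q,s_i,0,\dots,0)\in J^m,\qquad c_i=v_2\circ\sigma_i .$$
On a small ball $B_0$ about $0\in H$ the following statements hold.

\smallskip
\noindent(a) The section $\sigma_i$ maps $V_i$-lines to $X$-lines. So along $V_i$-lines the functions $v_j\circ\sigma_i$ are uniformly $\alpha$-H\"older and satisfy (\ref{contact}). In particular $dv_0=v_1\,d\xi$ and $dv_1=c_i\,d\xi$.

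\noindent(b) Each $c_i$ is $\kappa$-H\"older on $B_0$, where $\kappa=\alpha/(m+1)$. This follows from (\ref{dist}), since $\sigma_i$ is smooth.

\noindent(c) The values $c_1(q),c_2(q),c_3(q)$ are uniformly separated. Indeed, the map induced by $f$ on $J^2$ is injective, and it sends $(q,s_i)$ to $(g(q),c_i(q))$.

\begin{lemma}\label{boot}
The map $g$ is of class $\Gamma^{k+\alpha}$, and $dv_0=v_1\,d\xi$ along all horizontal curves near $0$.
\end{lemma}

\begin{proof}
We know that $G\in\Gamma^\alpha$. Suppose that $G\in\Gamma^\sigma$ near $0$, for a non-integer $\sigma\in[\alpha,k+\alpha)$. We claim that $G\in\Gamma^\gamma$ near $0$ for every non-integer $\gamma\le\min\{\sigma+\kappa,k+\alpha\}$.

Consider a $V_i$-segment in a small ball $B(q,\rho)$. On it, put $\varphi=v_1-c_i(q)\xi$ and $e=c_i-c_i(q)$. Then $d\varphi=e\,d\xi$ and $|e|\le C\rho^\kappa$.

If $\sigma<1$, then (\ref{YL}) shows that $\varphi$ is within $C\rho^{\sigma+\kappa}$ of a constant.

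If $\sigma>1$, then $\xi$ is $C^\sigma$ along the line and $v_j'=v_{j+1}\xi'$. Starting from $v_m\in C^\alpha$, we get $v_{m-l}\in C^{\min\{\sigma,l+\alpha\}}$ by induction on $l$, with uniform bounds. So $e\in C^\tau$, where $\tau=\min\{\sigma,k-1+\alpha\}$. Let $a$ and $b$ be the Taylor polynomials of $\xi'$ and $e$ at a point of the segment. Their degrees are at most $k-1$, and
$$\varphi'-ab=e(\xi'-a)+a(e-b)=O(\rho^{\kappa+\sigma-1}+\rho^\tau).$$
Hence $\varphi$ is within $C\rho^{\min\{\sigma+\kappa,\,k+\alpha\}}$ of a polynomial of degree less than $2k$.

In both cases the claim follows from Lemma \ref{web}, applied after a dilation. Finitely many such steps give $G\in\Gamma^{k+\alpha}$. Finally, $V_iv_0=v_1V_i\xi$ by (a). This gives the assertions about $v_0$.
\end{proof}

\subsection{The derivative is invertible}

Let $DG=(XG,YG)$ be the horizontal derivative of $G$, a $2\times2$ matrix. As we have no control on $g^{-1}$, we must rule out its degeneration directly.

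\begin{lemma}\label{invertible}
The matrix $DG(0)$ is invertible.
\end{lemma}

\begin{proof}
By (a) we have
\begin{equation}\label{eigen}
V_iG=(V_i\xi)\cdot(1,c_i),\qquad i=1,2,3.
\end{equation}
If $DG(0)$ had rank one, two of these vectors would be nonzero and parallel, contrary to (c). So it suffices to show that $DG(0)\ne0$.

Shrink $B_0$ so that Lemma \ref{boot} holds near its closure. For small $r>0$, let $p_r$ be a point of $\overline{B_0}$ at which
$$|DG(q)|\,e^{-d(0,q)/r}$$
is maximal, and put $a_r=|DG(p_r)|$. The derivative $DG$ does not vanish identically on any ball, for otherwise $g$ would be constant there. Hence $a_r>0$, and $p_r\to0$ as $r\to0$. The maps
$$G_r(q)=\frac{G(p_r\delta_rq)-G(p_r)}{ra_r}$$
are defined on sets exhausting $H$. They satisfy $|DG_r(0)|=1$ and $|DG_r(q)|\le e^{d(0,q)}$.

Let $q$ lie in a fixed compact set. By (\ref{eigen}) and (b), the $V_i$-derivative of $G_{r,2}-c_i(p_r\delta_rq)G_{r,1}$ is $O(\rho^\kappa)$ on $B(q,\rho)$. So Lemma \ref{web} applies with $N=1$, and the $G_r$ are bounded in $\Gamma^{1+\kappa}$ on compact sets. A subsequence converges locally uniformly, together with its horizontal derivatives, to a map $G_\infty$.

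We claim that $DG_\infty$ is constant. Each $V_iG_\infty$ is parallel to $(1,c_i(0))$. By Lemma \ref{algebra}, all long words annihilate $G_\infty$, so it is a polynomial. Choose $\Lambda\in GL_2(\R)$ taking each $(1,c_i(0))$ to a multiple of $(1,s_i)$, and write $\Lambda G_\infty=(F_1,F_2)$. The derivative of this map has three eigendirections, so it is scalar:
$$XF_1=YF_2=\lambda,\qquad YF_1=XF_2=0 .$$

By Lemma \ref{boot}, $G$ maps closed horizontal curves to plane curves of signed area zero. This property passes to $(F_1,F_2)$. Integrating $F_2\,dF_1$ along horizontal curves, we obtain a polynomial $E$ with $XE=\lambda F_2$ and $YE=0$. The operator $Y^2X=XY^2+2ZY$ annihilates every function that $Y$ annihilates. Applied to $F_1$, this gives $Y^2\lambda=0$. Applied to $E$, it gives
$$0=Y^2(\lambda F_2)=3\lambda\,Y\lambda .$$
The symmetric argument, using $F_2$ and $F_1F_2-E$, gives $\lambda\,X\lambda=0$. So $\lambda$ is constant, and the claim follows.

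Consequently $|DG_r|\to1$ uniformly on the closed unit ball, along the subsequence. If $d(0,p_r)\ge r$, move $p_r$ a distance $r$ along a geodesic towards $0$. This multiplies the maximized quantity by $e\,(1+o(1))$, which is impossible for small $r$. So $d(0,p_r)<r$, and $|DG(0)|/a_r\to1$. In particular $DG(0)\neq0$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{main}}

The point $p$ in Subsection \ref{higher} was arbitrary. So on all of $\Pi(V)$, the map $g=(\xi,v_0,v_1)$ is of class $\Gamma^{k+\alpha}$, preserves horizontal curves, and has invertible horizontal derivative.

\begin{lemma}\label{osc}
For each $p\in\Pi(V)$ there is an analytic contactomorphism $h_p$ with $|g(q)-h_p(q)|=O(d(p,q)^{k+\alpha})$. For $p$ in a compact set, the maps $h_p$ and $h_p^{-1}$ are defined on balls of a fixed radius, and their derivatives of each order are uniformly bounded.
\end{lemma}

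\begin{proof}
Using left translations and a graded automorphism, assume that $p=g(p)=0$ and that $DG(0)$ is the identity. Then $\delta_{1/r}\circ g\circ\delta_r$ converges to the identity as $r\to0$. Suppose the Taylor polynomial of $G$ is
$$(x,u_1)+(P_1,P_2)+\text{terms of higher degree},$$
where $P_1,P_2$ are homogeneous of degree $j$, and $2\le j\le k$.

For a closed horizontal curve $\gamma$ we have $\oint_{\delta_r\gamma}v_1\,d\xi=0$. The coefficient of $r^{j+1}$ in this identity is
$$\oint_\gamma(P_2\,dx-P_1\,du_1)=0 .$$
So there is a homogeneous polynomial $E$ of degree $j+1$ with $XE=P_2$ and $YE=-P_1$. The field
$$W=P_1X+P_2Y+EZ$$
is the contact vector field with generating function $E$. It vanishes at $0$, and it raises the degree of polynomials by $j-1$. Its time one map $\phi$ is thus an analytic contactomorphism near $0$, whose $(x,u_1)$-components are $(x,u_1)+(P_1,P_2)$ up to terms of higher degree. Replacing $g$ by $\phi^{-1}\circ g$ removes the term of degree $j$.

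After doing this for $j=2,\dots,k$, we have $G=(x,u_1)+O(d^{k+\alpha})$, and $DG$ is the identity up to $O(d^{k-1+\alpha})$. Integrating $v_1\,d\xi$ along geodesics gives $v_0=u_0+O(d^{k+1+\alpha})$. We take for $h_p$ the composition of the maps that were removed. All the coefficients that occur are bounded in terms of $|DG(p)^{-1}|$ and the local $\Gamma^{k+\alpha}$ norm of $g$. This gives the uniformity.
\end{proof}

It remains to show that $f=h_p^{(k)}$ on $V\cap\Pi^{-1}(p)$. By (\ref{dense}) and continuity, it suffices to check this at a point $w\in\Omega_f$. Normalize as in Subsection \ref{higher}, so that $w=f(w)=0\in J^m$. Then $w$ is the $k$-th lift at $t=0$ of the curve $\gamma(t)=(t,0,0)$.

Along the lifted curve, (\ref{contact}) reads $v_j'=v_{j+1}\xi'$. In particular $G'=\xi'\cdot(1,v_2)$, so $\xi'\ne0$ by Lemma \ref{invertible}. Hence $v_{j+1}=dv_j/d\xi$ for $1\le j\le k$. This says that $f(w)$ is the $k$-th lift at $t=0$ of the $C^k$ immersed curve $g\circ\gamma$. That lift depends only on the $k$-jet of the curve. By Lemma \ref{osc}, the curves $g\circ\gamma$ and $h_p\circ\gamma$ have the same $k$-jet. So $f(w)=h_p^{(k)}(w)$.

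Together with Lemma \ref{qcadm}, this proves Theorem \ref{main}. \qed

\section{Classification and global rigidity}\label{conseq}

We now deduce the other four theorems.

\subsection{Proofs of Theorems \ref{germs} and \ref{bilip}}

\begin{proof}[Proof of Theorem \ref{germs}]
Clearly (1) implies (2), and (2) implies (3) and (4). Assume (3) or (4). The germs have the same dimension, so we may take them to be the germs of one $P^k$ at points $w$ and $w'=f(w)$. By Theorem \ref{main}, $w'=h_p^{(k)}(w)$ for $p=\Pi(w)$. So $h_p^{(k)}$ is a smooth isomorphism of the germs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bilip}]
The statement is local, so we work in $P^k$. The fibers of $\pi$ are horizontal, and the Carnot metric dominates a Riemannian one. Hence on these fibers $d$ is locally comparable to arc length. By Theorem \ref{main} and the uniformity in Lemma \ref{osc}, near any point the restrictions of $f$ to the fibers are $C$-biLipschitz, with a single constant $C$. So for small $r$ we have $l(w,r)\le Cr$ and $L(w,r)\ge r/C$. Quasiconformality now gives
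$$\limsup_{r\to0}\frac{L(w,r)}r\le KC,\qquad\liminf_{r\to0}\frac{l(w,r)}r\ge\frac1{KC}$$
at every $w$ in a neighborhood. Thus $f$ and $f^{-1}$ locally increase the lengths of curves by a factor of at most $KC$. Since Carnot metrics are length metrics, $f$ is locally biLipschitz.
\end{proof}

\subsection{Proof of Theorem \ref{smooth}}

We glue the local diffeomorphisms $h_p^{(k)}$, using Riemannian metrics in which they are close to each other.

Cover $M$ and $M'$ by finitely many Goursat charts in $P^k$. Trivializing $\Pi$, write their points as $(p,t)\in H\times\R^k$. Call a local diffeomorphism \emph{fibered} if it has the form $(p,t)\mapsto(h(p),\Phi(p,t))$, with $h$ a smooth contactomorphism. By Theorem \ref{main}, the transition maps are locally fibered. So the bundles $\mathcal F=\ker d\Pi$ and $\mathcal E=d\Pi^{-1}(D^0)$ are globally defined.

Fix Riemannian metrics on $M$ and $M'$. For $0<\rho\le1$, define new metrics $\mathbf g_\rho$ by multiplying lengths by $1$ on $\mathcal F$, by $\rho^{-1}$ on $\mathcal E\cap\mathcal F^\perp$, and by $\rho^{-2}$ on $\mathcal E^\perp$. Around $w=(p,t)$ use the rescaled chart
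$$(q,s)\mapsto(p\,\delta_\rho q,\ t+s),$$
defined on a ball of fixed size. This chart multiplies $dx$ and $du_1$ by $\rho$, and the contact form $du_0-u_1dx$ by $\rho^2$. So in it, $\mathbf g_\rho$ is comparable to the Euclidean metric and has bounded derivatives of each order, uniformly in $w$ and $\rho$.

In the rescaled charts at $w$ and at its image, a fibered map becomes
$$(q,s)\mapsto\Big(\delta_{1/\rho}\big(h(p)^{-1}h(p\,\delta_\rho q)\big),\ \Phi(p\,\delta_\rho q,t+s)-\Phi(p,t)\Big).$$
Since $h$ is contact, the $u_0$-component of $h(p)^{-1}h(pq)$ has no linear term in $x$ or $u_1$. So the derivatives of the rescaled map are bounded independently of $\rho$. We apply this to $H_w=h_p^{(k)}$ and to its inverse. By Lemma \ref{osc} and compactness, the bounds are also independent of $w$.

In the rescaled charts at $w$ and $f(w)$, the difference $f-H_w$ tends to $0$ as $\rho\to0$, uniformly in $w$. For the first component, this holds because the rescalings of $g$ and of $h_p$ both converge uniformly to the graded automorphism determined by $DG(p)$. For the second component, it holds because $f=H_w$ on the fiber $q=0$, and these maps are equicontinuous in the original charts.

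Thus there is $r_0>0$, independent of $\rho$, such that each $H_w$ is defined on the $\mathbf g_\rho$-ball $B(w,3r_0)$ and is $o(1)$-close to $f$ there. By interpolation with the $C^2$ bounds, any two of the $H_w$ are $o(1)$-close in $C^1$ on the overlap of their balls of radius $2r_0$.

Take a maximal $r_0$-separated set of points $w$. Take a partition of unity subordinate to the balls $B(w,2r_0)$, with bounded multiplicity and bounded gradients. Let $f_\rho$ be the Riemannian center of mass \cite{Ka} of the $H_w$ with these weights. It is smooth, and it is $o(1)$-close in $C^1$ to $H_w$ on $B(w,r_0)$. So for small $\rho$ it is a local diffeomorphism, and hence a covering map.

Since $\mathbf g_\rho\ge\mathbf g_1$, the maps $f_\rho$ converge uniformly to $f$. For small $\rho$ they are therefore homotopic to $f$. A covering map homotopic to a homeomorphism has one sheet. So $f_\rho$ is a diffeomorphism. \qed

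\subsection{Proof of Theorem \ref{global}}

Maps of the stated form satisfy the H\"older condition, by (\ref{dist}) and Taylor's formula.

Conversely, let $f=(\xi,v_0,\dots,v_m)$ satisfy it. Regard $J^m$ as an open subset of $P^{m-1}$ and apply Theorem \ref{main}. The fibers of $J^m\to H$ are connected, so $g$ is defined on all of $H$. Since $f$ takes values in $J^m$, we have $X\xi+sY\xi\ne0$ on $H$ for every $s\in\R$. Hence $Y\xi=0$, $X\xi\ne0$, and $Yv_0=v_1Y\xi=0$.

So $\xi$ and $v_0$ are functions of $(x,u_0)$. They are $C^1$, because their derivatives along $\partial_x+u_1\partial_{u_0}$ are continuous for each fixed $u_1$. As $\partial_x\xi+u_1\partial_{u_0}\xi\ne0$ for all $u_1$, the function $\xi$ depends only on $x$. It is a $C^1$ diffeomorphism of $\R$, and
$$v_1=(\partial_xv_0+u_1\partial_{u_0}v_0)/\xi' .$$

Next we compute $f=h_p^{(m-1)}$ on the fiber over $p$, using $v_{j+1}=dv_j/d\xi$. We find
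$$v_m=a\,u_m+b,\qquad a=\frac{Yv_1}{(\xi')^{m-1}}=\frac{\partial_{u_0}v_0}{(\xi')^m},$$
where $b$ is independent of $u_m$. The distance between two points that differ only in $u_0$ does not depend on $u_m$. Letting $u_m\to\infty$ in the H\"older condition, we see that $a$ is independent of $u_0$. Therefore
$$v_0=A(x)u_0+B(x),\qquad A(x)\neq0 .$$

Let $P$ be a polynomial in $x$ of degree at most $m$. Its $m$-jet is an $X$-line. By (\ref{contact}), the function $(AP+B)\circ\xi^{-1}$ is $C^m$, and its $m$-jet is the image of this line. Its $m$-th derivative, as a function of $x$, is $\alpha$-H\"older on unit intervals, with a constant independent of $P$. Replace $P$ by $sP$ and let $s\to\infty$. It follows that $(AP)\circ\xi^{-1}$ has constant $m$-th derivative. Thus $A,Ax,\dots,Ax^m$ are polynomials in $\xi$ of degree at most $m$.

In particular $x=R(\xi)/S(\xi)$ for coprime polynomials $R$ and $S$. Then $S^m$ divides $A$, and $R^m$ divides $Ax^m$. So $R$ and $S$ have degree at most one. As $x$ is finite for all real $\xi$, the polynomial $S$ is constant. Hence $\xi=\lambda x+\mu$. The degree bound on $Ax^m$ now forces $A$ to be constant. Taking $P=0$ gives the regularity of $B$. Every point of $J^m$ lies on the jet of some $P$, so $f$ has the stated form. \qed

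\begin{thebibliography}{HKST}

\bibitem[B]{B} A. V. B\"acklund, \emph{Ueber Fl\"achentransformationen}, Math. Ann. 9 (1876), 297--320.

\bibitem[BKP]{BKP} Z. Balogh, A. Kozhevnikov, P. Pansu, \emph{H\"older maps from Euclidean spaces to Carnot groups}, arXiv:2508.16180.

\bibitem[Be]{Be} A. Bella\"iche, \emph{The tangent space in sub-Riemannian geometry}, in Sub-Riemannian geometry, Progr. Math. 144, Birkh\"auser, 1996, 1--78.

\bibitem[CKS]{CKS} S. J. Colley, G. Kennedy, C. Shanbrom, \emph{The structural invariants of Goursat distributions}, J. Singul. 28 (2025), 148--180.

\bibitem[FS]{FS} G. B. Folland, E. M. Stein, \emph{Hardy spaces on homogeneous groups}, Princeton University Press, 1982.

\bibitem[G]{G} M. Gromov, \emph{Carnot--Carath\'eodory spaces seen from within}, in Sub-Riemannian geometry, Progr. Math. 144, Birkh\"auser, 1996, 79--323.

\bibitem[HMS]{HMS} P. Haj{\l}asz, J. Mirra, A. Schikorra, \emph{H\"older continuous mappings, differential forms and the Heisenberg groups}, arXiv:2503.11506.

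\bibitem[HKST]{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam, J. Tyson, \emph{Sobolev classes of Banach space-valued functions and quasiconformal mappings}, J. Anal. Math. 85 (2001), 87--139.

\bibitem[Ka]{Ka} H. Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. 30 (1977), 509--541.

\bibitem[KMX]{KMX} B. Kleiner, S. M\"uller, X. Xie, \emph{Sobolev mappings between nonrigid Carnot groups}, arXiv:2112.01866.

\bibitem[Kr]{Kr} S. G. Krantz, \emph{Lipschitz spaces on stratified groups}, Trans. Amer. Math. Soc. 269 (1982), 39--66.

\bibitem[MZ1]{MZ1} R. Montgomery, M. Zhitomirskii, \emph{Geometric approach to Goursat flags}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001), 459--493.

\bibitem[MZ2]{MZ2} R. Montgomery, M. Zhitomirskii, \emph{Points and curves in the Monster tower}, Mem. Amer. Math. Soc. 203 (2010), no. 956.

\bibitem[P]{P} P. Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. 129 (1989), 1--60.

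\bibitem[S]{S} D. Sullivan, \emph{Hyperbolic geometry and homeomorphisms}, in Geometric topology, Academic Press, 1979, 543--555.

\bibitem[V]{V} T. Vogel, \emph{Existence of Engel structures}, Ann. of Math. 169 (2009), 79--137.

\bibitem[W1]{W1} B. Warhurst, \emph{Contact and quasiconformal mappings on real model filiform groups}, Bull. Austral. Math. Soc. 68 (2003), 329--343.

\bibitem[W2]{W2} B. Warhurst, \emph{Jet spaces as nonrigid Carnot groups}, J. Lie Theory 15 (2005), 341--356.

\bibitem[WY]{WY} S. Wenger, R. Young, \emph{Constructing H\"older maps to Carnot groups}, arXiv:1810.02700.

\bibitem[X]{X} X. Xie, \emph{Quasiconformal maps on model Filiform groups}, Michigan Math. J. 64 (2015), 169--202.

\bibitem[Y]{Y} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936), 251--282.

\bibitem[Z]{Z} R. Z\"ust, \emph{Some results on maps that factor through a tree}, Anal. Geom. Metr. Spaces 3 (2015), 73--92.

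\end{thebibliography}

\end{document}
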